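\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cN{{\mathcal N}}
\def\cX{{\mathcal X}}
\def\sP{{\mathscr P}}
\def\sT{{\mathscr T}}

\title{On partial rigidity and returns to finite partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37A05; Secondary: 37B10, 37B20}
\keywords{partial rigidity, Kakutani-Rokhlin partitions, substitutions}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Donoso, Maass and Radi\'c that characterizes partial rigidity by complete words in Kakutani-Rokhlin towers. Their criterion measures the set of points that are back in their own atom at a given time. One average over the translates of a test set shows that this measure controls partial rigidity, for any refining and generating sequence of finite partitions. The same argument gives their formula for the partial rigidity rate. As an application, we obtain the rate of a constant length substitution without using recognizability.
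\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma>0$. A measure preserving system $(X,\cX,\mu,T)$ is called \emph{$\gamma$-rigid} when some strictly increasing sequence of positive integers $(n_k)_{k\in\N}$ satisfies
\begin{equation}\label{eq:def}
\liminf_{k\to\infty}\mu(A\cap T^{-n_k}A)\ge\gamma\mu(A)\qquad\text{for all }A\in\cX .
\end{equation}
We then say that the system is \emph{partially rigid} and that $(n_k)_{k\in\N}$ is a \emph{partial rigidity sequence}. The \emph{partial rigidity rate} $\delta_\mu$ is the supremum of these $\gamma$, and is $0$ if there is none.

The notion goes back to Friedman \cite{Friedman} and King \cite{King}. It underlies the absence of mixing for substitutions \cite{DK} and for interval exchanges \cite{Katok}, and Danilenko \cite{Danilenko} established it for systems of exact finite rank. Donoso, Maass and Radi\'c \cite{DMR} found a condition that is both necessary and sufficient, and that determines $\delta_\mu$. Their results have since been used to construct subshifts with several rates \cite{Radic1} and to show that the rates of substitutions are dense in $[0,1]$ \cite{Radic2}. The purpose of this note is to prove their criterion by a simpler argument.

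Consider a Kakutani-Rokhlin partition with towers of heights $h_1,\ldots,h_d$. A word $w=w_1\ldots w_\ell$ over $\{1,\ldots,d\}$ is \emph{complete} if $\ell\ge2$ and $w_1=w_\ell$. Its \emph{duration} is $q(w)=h_{w_1}+\cdots+h_{w_{\ell-1}}$, and $u\sim w$ means that $u$ and $w$ are complete words of equal duration. The subtower $\sT_w$ consists of the points of tower $w_1$ that go on to visit the towers $w_2,\ldots,w_\ell$ in this order. A superscript $(n)$ refers to the $n$-th partition of a sequence. Precise definitions, including the conditions (KR1)--(KR4), are in Section~\ref{sec:prelim}.

The main theorem of \cite{DMR} and its companion for the rate read as follows.

\begin{thmintro}[{\cite[Theorem A]{DMR}}]\label{thm:A}
Let $(X,\cX,\mu,T)$ be ergodic and non-atomic, and let $(\sP^{(n)})_{n\in\N}$ be Kakutani-Rokhlin partitions with the properties (KR1)--(KR4). For each $\gamma>0$, these two statements are equivalent:
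\begin{enumerate}[label=\roman*)]
\item the system is $\gamma$-rigid;
\item one can choose a complete word $w(n)$ at each level $n$ so that
\[
\limsup_{n\to\infty}\sum_{u\sim w(n)}\mu(\sT^{(n)}_u)\ge\gamma .
\]
\end{enumerate}
\end{thmintro}

\begin{thmintro}[{\cite[Theorems B and 4.4]{DMR}}]\label{thm:B}
In the setting of Theorem~\ref{thm:A},
\[
\delta_\mu=\inf_{n}\ \sup_{w\text{ complete}}\ \sum_{u\sim w}\mu(\sT^{(n)}_u)
=\lim_{n\to\infty}\sum_{u\sim w(n)}\mu(\sT^{(n)}_u)
\]
for suitable complete words $w(n)$. If $\delta_\mu>0$, the system is $\delta_\mu$-rigid.
\end{thmintro}

For substitutions of constant length, a single level suffices.

\begin{thmintro}[{\cite[Theorem C]{DMR}}]\label{thm:C}
If $\sigma$ is a primitive substitution of constant length and $\mu$ is the invariant probability measure of $(X_\sigma,S)$, then
\[
\delta_\mu=\sup_{\ell\ge2}\ \sum_{w\text{ complete},\ |w|=\ell}\mu([w]).
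\]
\end{thmintro}

We deduce all three from a statement that involves neither towers nor words. Given finite measurable partitions $\sP^{(n)}$ and an integer $q\ge1$, put
\[
R_n(q)=\bigcup_{P\in\sP^{(n)}}(P\cap T^{-q}P),\qquad s_n=\sup_{q\ge1}\mu(R_n(q)).
\]
Thus $x\in R_n(q)$ exactly when $x$ and $T^qx$ lie in the same atom of $\sP^{(n)}$.

\begin{thmintro}\label{thm:D}
Let $(X,\cX,\mu,T)$ be ergodic. Let $(\sP^{(n)})_{n\in\N}$ be finite partitions, each refining the previous one, that together generate $\cX$. Then $(s_n)_{n\in\N}$ is non-increasing, and for $\gamma>0$ the system is $\gamma$-rigid if and only if $\gamma\le\lim_n s_n$. In particular, $\delta_\mu=\lim_n s_n$.
\end{thmintro}

The sum in Theorem~\ref{thm:A} is just $\mu(R_n(q))$ with $q=q(w(n))$, so Theorems~\ref{thm:A} and~\ref{thm:B} are special cases of Theorem~\ref{thm:D}. The only earlier proofs of Theorems~\ref{thm:A}--\ref{thm:C} that we know are those of \cite{DMR}. Three of their steps are no longer needed.

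\begin{enumerate}[leftmargin=2em]
\item For Theorem~\ref{thm:A}, it is shown in \cite{DMR} that the relevant unions of subtowers are asymptotically invariant. A lemma of Danilenko \cite[Lemma 4.6]{Danilenko} then makes them asymptotically independent of a test set $A$, whose floors are followed through the nested towers. We use instead that $\mu(A\cap T^{-q}A)$ does not change when $A$ is translated, and average over the translates of $A$. This asks for no invariance of $R_n(q)$. As a result, (KR1), (KR3) and non-atomicity are not used.
\item For Theorem~\ref{thm:B}, monotonicity in $n$ is obtained in \cite{DMR} by building a morphism between consecutive levels and cutting the images of complete words along prefixes and suffixes. Here it is the inclusion $R_{n+1}(q)\subseteq R_n(q)$.
\item For Theorem~\ref{thm:C}, towers must first be constructed, which requires recognizability (Moss\'e's theorem \cite{Mosse}, in the aperiodic case). We can use the partitions into cylinders.
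\end{enumerate}

Several ingredients are borrowed. The description of returns to a base by complete words, which we extend to all floors in Lemma~\ref{lem:words}, is observed in the proof of \cite[Theorem A]{DMR}. Averaging with the mean ergodic theorem is a classical device, and is one way to prove Danilenko's lemma. The easy half of Theorem~\ref{thm:D}, a summation over atoms, appears for towers in \cite{DMR} and for letters in \cite[Lemma 3.3]{Radic2}. For $\gamma=1$, the other half is a standard density argument; see for instance \cite[Lemma 2.8]{HS}. Finally, Theorem~\ref{thm:D} is a counterpart, for partitions, of the familiar description of partial rigidity by weak limits $\gamma\,\mathrm{Id}+(1-\gamma)K$ of the powers of $T$, with $K$ a Markov operator (compare \cite[Remark 2.3]{Kulaga}). Our contribution is the direct proof.

\medskip
\textbf{Organization.} Section~\ref{sec:prelim} fixes the notation. Theorem~\ref{thm:D} is proved in Section~\ref{sec:partitions} and translated into Theorems~\ref{thm:A} and~\ref{thm:B} in Section~\ref{sec:words}. Section~\ref{sec:subst} treats substitutions, and Section~\ref{sec:open} records a question.

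\section{Preliminaries}\label{sec:prelim}

\subsection{Measure preserving systems}
Throughout, $T$ is an invertible measure preserving transformation of a probability space $(X,\cX,\mu)$, and $\N=\{0,1,\ldots\}$. We use two textbook facts (see \cite{Walters}). The first is the mean ergodic theorem: if $T$ is ergodic and $A\in\cX$, then
\[
\Big\|\frac1N\sum_{j=0}^{N-1}\mathbf 1_{T^{-j}A}-\mu(A)\Big\|_1\xrightarrow[N\to\infty]{}0 .
\]
The second is that a generating algebra is dense in $\cX$. For partitions as in Theorem~\ref{thm:D}, it says that given $A\in\cX$ and $\varepsilon>0$, for every large $n$ some union $C$ of atoms of $\sP^{(n)}$ satisfies $\mu(A\Delta C)\le\varepsilon$.

\subsection{Substitution subshifts}
Let $\cA$ be a finite alphabet and $S$ the left shift on $\cA^\Z$. A \emph{substitution of constant length} $L\ge2$ is a map $\sigma\colon\cA\to\cA^L$. It acts on words by concatenation, and on $\cA^\Z$ by $\sigma(x)_{[iL,(i+1)L)}=\sigma(x_i)$. The subshift $X_\sigma$ consists of the sequences each of whose finite subwords occurs in some $\sigma^n(a)$, $a\in\cA$. Clearly $\sigma(X_\sigma)\subseteq X_\sigma$. We write $[w]=\{x\in X_\sigma: x_{[0,|w|)}=w\}$.

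The substitution is \emph{primitive} if, for some $n$, every word $\sigma^n(a)$ contains every letter. In this case $(X_\sigma,S)$ has exactly one invariant probability measure \cite{Queffelec}, which is therefore ergodic.

\subsection{Kakutani-Rokhlin partitions}
These are the finite measurable partitions of $X$ of the form
\[
\sP=\{T^jB_a: 1\le a\le d,\ 0\le j<h_a\}.
\]
If they are given only modulo null sets, we first discard an invariant null set. The atoms are called \emph{floors}, those with a given $a$ form the $a$-th \emph{tower}, and $B=\bigcup_aB_a$ is the \emph{base}. For a word $w=w_1\ldots w_\ell$ over $\{1,\ldots,d\}$, set
\[
B_w=\bigcap_{i=1}^{\ell}T^{-(h_{w_1}+\cdots+h_{w_{i-1}})}B_{w_i},
\qquad
\sT_w=\bigcup_{0\le j<h_{w_1}}T^jB_w .
\]
The conditions imposed in \cite{DMR} on a sequence $(\sP^{(n)})_{n\in\N}$ of such partitions are:
\begin{itemize}[leftmargin=4em]
\item[(KR1)] the bases $B^{(n)}$ decrease;
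\item[(KR2)] $\sP^{(n+1)}$ refines $\sP^{(n)}$ for every $n$;
\item[(KR3)] $\mu(B^{(n)})\to0$;
\item[(KR4)] the partitions together generate $\cX$.
\end{itemize}

\section{Partial rigidity and finite partitions}\label{sec:partitions}

In this section the system and the partitions are as in Theorem~\ref{thm:D}. The proof rests on one estimate, which is uniform in the time $q$.

\begin{lemma}\label{lem:average}
Let $A\in\cX$ and $\varepsilon>0$. For all sufficiently large $n$,
\[
\mu(A\cap T^{-q}A)\ge\mu(A)\,\mu(R_n(q))-2\varepsilon\qquad\text{for every }q\ge1 .
\]
\end{lemma}

\begin{proof}
Write $A_j=T^{-j}A$, and fix $N$ such that $f=\frac1N\sum_{j=0}^{N-1}\mathbf 1_{A_j}$ satisfies $\|f-\mu(A)\|_1\le\varepsilon$. For large $n$ there are unions $C_0,\ldots,C_{N-1}$ of atoms of $\sP^{(n)}$ with $\mu(A_j\Delta C_j)\le\varepsilon$. Let $q\ge1$ and $R=R_n(q)$. Since $T^q$ maps $C_j\cap R$ into $C_j$,
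\[
A_j\cap R\subseteq(A_j\cap T^{-q}A_j)\cup(A_j\setminus C_j)\cup T^{-q}(C_j\setminus A_j).
\]
As $T$ preserves $\mu$, this gives $\mu(A_j\cap R)\le\mu(A\cap T^{-q}A)+\varepsilon$. Averaging over $j$,
\[
\mu(A\cap T^{-q}A)+\varepsilon\ \ge\ \int_R f\,d\mu\ \ge\ \mu(A)\mu(R)-\varepsilon .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Refinement gives $R_{n+1}(q)\subseteq R_n(q)$, so $(s_n)_{n\in\N}$ is non-increasing. Let $s\in[0,1]$ be its limit.

If the system is $\gamma$-rigid, summing \eqref{eq:def} over the atoms of $\sP^{(n)}$ gives $s_n\ge\liminf_k\mu(R_n(n_k))\ge\gamma$ for every $n$. Hence $\gamma\le s$.

Conversely, let $0<\gamma\le s$, and choose $q_n\ge1$ with $\mu(R_n(q_n))\to s$. By Lemma~\ref{lem:average},
\begin{equation}\label{eq:along}
\liminf_{n\to\infty}\mu(A\cap T^{-q_n}A)\ge\gamma\mu(A)\qquad\text{for all }A\in\cX .
\end{equation}
If $(q_n)_{n\in\N}$ is unbounded, a strictly increasing subsequence satisfies \eqref{eq:def}. Otherwise some value $q$ occurs infinitely often. For $A\in\cX$, the set $D=A\setminus T^{-q}A$ is disjoint from $T^{-q}D$, so \eqref{eq:along} forces $\mu(D)=0$. Thus $T^{-q}A=A$ modulo null sets for every $A$, and \eqref{eq:def} holds along the multiples of $q$.
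\end{proof}

\section{Partial rigidity rate and complete words}\label{sec:words}

It remains to identify the set $R_n(q)$ when the partition is made of towers.

\begin{lemma}\label{lem:words}
For a Kakutani-Rokhlin partition $\sP$ and an integer $q\ge1$,
\[
\bigcup_{P\in\sP}(P\cap T^{-q}P)=\bigsqcup_{u\text{ complete},\ q(u)=q}\sT_u .
\]
\end{lemma}

\begin{proof}
The top floor of each tower is mapped into $B$, because every point outside $B$ is the image of a point on the floor below it. So a point $x\in B_a$ visits $B$ exactly at the times $0,\ h_{a_1},\ h_{a_1}+h_{a_2},\ldots$, where $a_1=a,a_2,a_3,\ldots$ are the towers it enters in turn. Moreover, $x\in B_u$ if and only if $u$ is a prefix of $a_1a_2\ldots$. Hence $T^qx\in B_a$ if and only if some prefix, necessarily unique, is complete and has duration $q$. That is,
\[
B_a\cap T^{-q}B_a=\bigsqcup_{u\text{ complete},\ u_1=a,\ q(u)=q}B_u .
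\]
Apply $T^j$, and take the union over $1\le a\le d$ and $0\le j<h_a$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
By Lemma~\ref{lem:words}, every complete word $w$ of level $n$ satisfies
\begin{equation}\label{eq:dictionary}
\sum_{u\sim w}\mu(\sT^{(n)}_u)=\mu\big(R_n(q(w))\big),
\end{equation}
and $R_n(q)$ is empty when no complete word has duration $q$. So the supremum of \eqref{eq:dictionary} over $w$ is $s_n$. By (KR2) and (KR4), Theorem~\ref{thm:D} applies, and $s_n$ decreases to $\delta_\mu$. The limit superior in ii) is therefore at most $\delta_\mu$ for every choice of words, and the sums converge to $\delta_\mu$ if $w(n)$ attains the supremum up to $2^{-n}$. Thus ii) holds if and only if $\gamma\le\delta_\mu$, which by Theorem~\ref{thm:D} is equivalent to i). This proves both theorems.
\end{proof}

\begin{remark}
The explicit partial rigidity sequences of \cite[Remark 3.6]{DMR} are also recovered. Suppose that the sums in ii) converge to a limit at least $\gamma$ along an infinite set $\cN\subseteq\N$, and put $q_n=q(w(n))$. By \eqref{eq:dictionary} and Lemma~\ref{lem:average}, inequality \eqref{eq:along} holds along $\cN$. Moreover, $q_n\to\infty$ along $\cN$ under (KR3). Indeed, by Lemma~\ref{lem:words} the set $R_n(q)$ meets only towers of height at most $q$, so $\mu(R_n(q))\le q\,\mu(B^{(n)})$.
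\end{remark}

\section{Partial rigidity rate of constant length substitutions}\label{sec:subst}

Since Theorem~\ref{thm:D} does not require towers, we never have to decode a point of $X_\sigma$. It is enough that equal letters have equal images under $\sigma^n$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $L$ be the length of $\sigma$, and let $\sP^{(n)}$ partition $X_\sigma$ according to the word $x_{[-n,n]}$. The set $R_0(q)=\{x:x_0=x_q\}$ is the disjoint union of the cylinders of complete words of length $q+1$. So we must prove that $\delta_\mu=s_0$, and Theorem~\ref{thm:D} gives $\delta_\mu=\lim_ns_n\le s_0$.

Since $S^{L^n}\sigma^n=\sigma^nS$, the right-hand side of
\begin{equation}\label{eq:selfsimilar}
\mu=\frac1{L^n}\sum_{i=0}^{L^n-1}(S^i\sigma^n)_*\mu
\end{equation}
is an invariant probability measure on $X_\sigma$, so the equality holds by uniqueness. Let $x\in R_0(q)$, $n\le i<L^n-n$ and $y=S^i\sigma^n(x)$. The words $y_{[-n,n]}$ and $(S^{qL^n}y)_{[-n,n]}$ occupy the same positions in $\sigma^n(x_0)$ and in $\sigma^n(x_q)$, respectively. As $x_0=x_q$, they are equal, that is, $y\in R_n(qL^n)$. By \eqref{eq:selfsimilar},
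\[
s_n\ge\mu(R_n(qL^n))\ge\Big(1-\frac{2n}{L^n}\Big)\mu(R_0(q)).
\]
Letting $n\to\infty$ and taking the supremum over $q$ gives $\delta_\mu\ge s_0$.
\end{proof}

\section{An open question}\label{sec:open}

\textbf{Windows of bounded size:} For any ergodic measure on a subshift, Theorem~\ref{thm:D} applies to the partitions according to $x_{[-n,n]}$. Section~\ref{sec:subst} shows that $(s_n)_{n\in\N}$ is then constant for primitive substitutions of constant length. We do not know whether it is eventually constant for every primitive substitution.

\end{document}
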